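\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Posterior contraction in regularity scales without tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general contraction theorem of Gugushvili,
van der Vaart and Yan for linear inverse problems in white noise. When the
parameter is drawn from the prior, all that is needed is a chi-square tail
bound. One application of the Cauchy--Schwarz inequality carries this bound
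over to a fixed true parameter. The proof uses no tests, no lower bound on
the denominator of Bayes' formula and no general theorem on posterior
contraction. It holds under the original hypotheses and gives an exponential
bound at every noise level. The companion theorem on mixture priors follows
by changing one set in the argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $A:H\to G$ be a known injective bounded linear operator between real
separable Hilbert spaces. We wish to recover $f\in H$ from $Af$ observed in
white noise of level $n^{-1/2}$. Thus the data are the process
\begin{equation}\label{eq:model}
Y(w)=\langle Af,w\rangle+\frac1{\sqrt n}\,\xi(w),\qquad w\in G,
\end{equation}
where $\xi$ is centred Gaussian with
$\E\,\xi(w)\xi(w')=\langle w,w'\rangle$. A Borel prior $\Pi$ on $H$ turns
$(f,Y)$ into a random pair, and the posterior $\Pi_n(\cdot\mid Y)$ is the
conditional law of the first coordinate given the second. The question is
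how fast this posterior concentrates at $f_0$ when the data come from
\eqref{eq:model} with a fixed $f=f_0$.

For Gaussian priors the posterior is explicit, and rates were computed from
it by \citet{KVZ} and \citet{ALS}. Other priors are usually handled by the
testing method of \citet{GGV} and \citet{GV07}. \citet{Ray} brought this
method to inverse problems, using tests built from linear estimators as in
\citet{GN}. \citet{KS} showed how a given rate for $Af$ leads to a rate for
$f$ through a modulus of continuity. Arguments without tests are known for
tempered likelihoods \citep{BPY} and, by way of Wasserstein distances, for
Gaussian series priors in Hilbert scales \citep{DFG}.

The main result of \citet{GVY}, their Theorem~3.1, covers the ordinary
posterior, general priors, and any operator that is smoothing in a scale of
Hilbert spaces. Its proof constructs tests from a Galerkin estimator, bounds
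their errors by Borell's inequality, and then invokes Theorem~8.20 and a
variant of Theorem~8.22 of \citet{GV17}. We know of no simpler earlier proof
in this generality.

Our purpose is to replace the testing method by one elementary inequality.
For a set $D(Y)\subset H$ that may depend on the data,
\[
\bigl[\E_{f_0}\Pi_n(D(Y)\mid Y)\bigr]^2\int e^{-n\|Af-Af_0\|^2}\,d\Pi(f)
\le\int P_f\bigl(f\in D(Y)\bigr)\,d\Pi(f).
\]
On the right the data are generated by $f$ itself, so the residual $Y-Af$ is
pure noise. Hence, under a prior mass condition, the posterior charges only
those $f$ whose residual is of the size of the noise on a given subspace of
moderate dimension. The rest is a deterministic estimate.

The ideas behind this inequality have a history. Comparing the true law of
the data with the prior predictive law goes back at least to \citet{Barron}.
The closest work is \citet{Kleijn}, who develops this comparison under the
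name \emph{remote contiguity}. He combines it with Bayesian tests to obtain
rates, and uses it to turn credible sets into confidence sets. Our inequality
is a quantitative instance of his principle. A similar transfer of
exponentially unlikely events is the planting argument of \citet{ACO}, and
the Cauchy--Schwarz step is the Gaussian case of the Harnack inequality of
\citet{Wang}. The deterministic estimate is of a kind classical for
projection methods \citep{Natterer}, and its two duality steps also appear
in Appendix~A of \citet{GVY}. What we add is the observation that
transferring an event about the \emph{residual} proves the whole theorem.

Section~\ref{sec:setup} lists the assumptions. Section~\ref{sec:general}
proves the general theorem and its version for mixtures, and
Section~\ref{sec:discussion} compares the argument with earlier ones. The
displayed inequality is proved in Section~\ref{sec:proofs} and the
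deterministic estimate in Appendix~\ref{sec:galerkin}. Beyond elementary
probability and Hilbert space geometry, we take only the Cameron--Martin
formula for granted.

\begin{nota}
We write $P_f$ for the law of $Y$ on $\RR^G$ with its product
$\sigma$-field, and $\E_f$ for the expectation, suppressing $n$. Norms and
inner products without subscript are those of $G$. Constants implied by
$\lesssim$ and $\simeq$ depend only on the scale, the operator and the
smoothness indices.
\end{nota}

\section{Setup}\label{sec:setup}

The framework is that of \citet[Section~2]{GVY}, where examples can be found.

\begin{definition}[Smoothness scale]\label{def:scale}
A smoothness scale is a family $(H_s)_{s\in\RR}$ of infinite-dimensional
separable Hilbert spaces, with norms $\|\cdot\|_s$, such that $H_t$ is
densely and continuously embedded in $H_s$ whenever $s<t$, and
\begin{equation}\label{eq:dual}
\|f\|_{-s}=\sup_{\|g\|_s\le1}\langle f,g\rangle_0,
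\qquad f\in H_0,\quad s\ge0.
\end{equation}
\end{definition}

We fix such a scale with $H_0=H$.

\begin{assumption}[Approximation]\label{ass:approx}
There are $S>0$, subspaces $V_j\subset H_0$ of dimension $j-1$, and positive
numbers $\delta(j,s)$ tending to zero as $j\to\infty$, such that for
$j\in\NN$ and $0<s<S$ we have $V_j\subset H_s$ and
\begin{align}
\inf_{g\in V_j}\|f-g\|_0&\lesssim\delta(j,s)\,\|f\|_s,
&&f\in H_s,\label{eq:jackson}\\
\delta(j,s)\,\|g\|_s&\lesssim\|g\|_0,
&&g\in V_j.\label{eq:bernstein}
\end{align}
\end{assumption}

\begin{assumption}[Smoothing]\label{ass:smooth}
For some $\gamma\in(0,S)$,
\begin{equation}\label{eq:smooth}
\|Af\|\simeq\|f\|_{-\gamma},\qquad f\in H_0.
\end{equation}
\end{assumption}

\begin{remark}
The requirement $\gamma<S$ is implicit in the original theorem. Its
hypotheses involve $\delta(j,\gamma)$, and its proof uses
\eqref{eq:jackson} and \eqref{eq:bernstein} at $s=\gamma$.
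\end{remark}

\section{General Result}\label{sec:general}

Denote by $Q_j$ the orthogonal projection of $G$ onto $AV_j$. Since $A$ is
injective, every $f\in H_0$ determines exactly one $f^{(j)}\in V_j$ with
\[
Af^{(j)}=Q_jAf.
\]
This is the \emph{Galerkin solution}. It depends linearly and continuously
on $f$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:approx} and~\ref{ass:smooth} hold, and let
$f_0\in H_\beta$ with $0<\beta<S$. Suppose that $c,\e_n,\eta_n>0$ and
$j_n\in\NN$ satisfy
\begin{equation}\label{eq:rates}
j_n\le cn\e_n^2,\qquad
\eta_n\ge\frac{\e_n}{\delta(j_n,\gamma)},\qquad
\eta_n\ge\delta(j_n,\beta),
\end{equation}
and that the prior satisfies
\begin{align}
\Pi\bigl(f:\|Af-Af_0\|<\e_n\bigr)&\ge e^{-n\e_n^2},\label{eq:mass}\\
\Pi\bigl(f:\|f^{(j_n)}-f\|_0>\eta_n\bigr)&\le e^{-4n\e_n^2}.\label{eq:rest}
\end{align}
Then, for a constant $M$ that depends only on $c$, $\|f_0\|_\beta$ and the
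constants in the two assumptions,
\begin{equation}\label{eq:conclusion}
\E_{f_0}\Pi_n\bigl(f:\|f-f_0\|_0>M\eta_n\mid Y\bigr)\le3e^{-n\e_n^2}.
\end{equation}
In particular, if the hypotheses hold for all large $n$ with a fixed $c$,
and $n\e_n^2\to\infty$, then this posterior probability tends to zero in
$P_{f_0}$-probability.
\end{theorem}

\begin{proof}
Write $j=j_n$. Take an orthonormal basis $(\psi_i)_{i<j}$ of $AV_j$ and put
$\bar Y=\sum_{i<j}Y(\psi_i)\psi_i$. Under $P_f$ the variable
$X=n\|\bar Y-Q_jAf\|^2=\sum_{i<j}\xi(\psi_i)^2$ is chi-square with $j-1$
degrees of freedom, so that $\E_fe^{X/4}=2^{(j-1)/2}\le e^{cn\e_n^2}$. With
$K=2\sqrt{c+4}$, Markov's inequality gives
\begin{equation}\label{eq:chi}
P_f\bigl(\|\bar Y-Q_jAf\|>K\e_n\bigr)\le e^{-4n\e_n^2},\qquad f\in H_0.
\end{equation}

Let $N$ be the set in \eqref{eq:rest}, and let
\[
D(Y)=N\cup\bigl\{f:\|\bar Y-Q_jAf\|>K\e_n\bigr\}.
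\]
We apply Lemma~\ref{lem:transfer}, bounding the numerator by \eqref{eq:chi}
and the denominator by \eqref{eq:mass}:
\begin{equation}\label{eq:D}
\bigl[\E_{f_0}\Pi_n(D(Y)\mid Y)\bigr]^2
\le\frac{\int P_f(f\in D(Y))\,d\Pi(f)}{\int e^{-n\|Af-Af_0\|^2}\,d\Pi(f)}
\le\frac{\Pi(N)+e^{-4n\e_n^2}}{e^{-2n\e_n^2}}.
\end{equation}

On the event $\|\bar Y-Q_jAf_0\|\le K\e_n$, every $f\notin D(Y)$ has
$\|Q_jA(f-f_0)\|\le2K\e_n$. By Lemma~\ref{lem:galerkin} and
\eqref{eq:rates}, such an $f$ satisfies
\begin{equation}\label{eq:close}
\|f^{(j)}-f_0\|_0
\le C_0\Bigl(\frac{2K\e_n}{\delta(j,\gamma)}
+\delta(j,\beta)\|f_0\|_\beta\Bigr)\le M_1\eta_n,
\end{equation}
where $M_1=C_0(2K+\|f_0\|_\beta)$. As $f\notin N$, it follows that
$\|f-f_0\|_0\le(M_1+1)\eta_n$. For $M=M_1+1$ the left side of
\eqref{eq:conclusion} is therefore at most
\[
\E_{f_0}\Pi_n(D(Y)\mid Y)+P_{f_0}\bigl(\|\bar Y-Q_jAf_0\|>K\e_n\bigr)
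\le\sqrt2\,e^{-n\e_n^2}+e^{-4n\e_n^2},
\]
by \eqref{eq:D}, \eqref{eq:rest} and \eqref{eq:chi}.
\end{proof}

\begin{remark}
This contains Theorem~3.1 of \citet{GVY}, with the same constants in the
prior conditions. The further hypotheses made there,
$\eta_n\ge\e_n\downarrow0$ and $j_n\to\infty$, are not needed. Since $n$ is
fixed throughout the proof, the prior may depend on $n$.
\end{remark}

For adaptation one uses priors $\Pi=\int\Pi_\tau\,d\nu(\tau)$, where $\nu$
is a probability distribution for a hyperparameter $\tau$. Rough components
$\Pi_\tau$ may then violate \eqref{eq:rest}. The next result, which contains
Theorem~3.3 of \citet{GVY}, allows for this.

\begin{theorem}\label{thm:mixture}
Let $\Pi=\int\Pi_\tau\,d\nu(\tau)$, and keep all hypotheses of
Theorem~\ref{thm:main} except \eqref{eq:rest}. Suppose instead that there
are $C>0$ and numbers $\eta_{n,\tau}$ with
\begin{align}
\Pi_\tau\bigl(f:\|f^{(j_n)}-f\|_0>\eta_{n,\tau}\bigr)&\le e^{-4n\e_n^2}
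&&\text{for all }\tau,\label{eq:mix1}\\
\Pi_\tau\bigl(f:\|f-f_0\|_0<2\eta_{n,\tau}\bigr)&\le e^{-4n\e_n^2}
&&\text{if }\eta_{n,\tau}\ge C\eta_n.\label{eq:mix2}
\end{align}
Then the conclusions of Theorem~\ref{thm:main} hold, with $M$ depending also
on $C$.
\end{theorem}

\begin{proof}
In the preceding proof take
\[
N=\bigl\{f:\|f^{(j_n)}-f\|_0>C\eta_n+\tfrac12\|f-f_0\|_0\bigr\}.
\]
If $f\in N$ lies outside the set in \eqref{eq:mix1}, then
$\eta_{n,\tau}>C\eta_n+\frac12\|f-f_0\|_0$. In that case \eqref{eq:mix2}
applies to $\tau$, and $f$ lies in the set there. Thus
$\Pi_\tau(N)\le2e^{-4n\e_n^2}$ for every $\tau$, and \eqref{eq:D} gives
$\E_{f_0}\Pi_n(D(Y)\mid Y)\le\sqrt3\,e^{-n\e_n^2}$. For $f\notin N$,
inequality \eqref{eq:close} implies
$\|f-f_0\|_0\le(M_1+C)\eta_n+\frac12\|f-f_0\|_0$. Since $\sqrt3+1\le3$, we
obtain \eqref{eq:conclusion} with $M=2(M_1+C)$.
\end{proof}

\section{Discussion and Comments}\label{sec:discussion}

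\subsubsection*{Comparison with Earlier Arguments}
A testing proof treats the posterior as a ratio. It bounds the denominator
from below on an event of large probability, discards a set of small prior
mass, and controls the numerator by a test, whose errors of both kinds must
be estimated. Lemma~\ref{lem:transfer} takes the place of all these steps,
and its proof uses nothing about the posterior except that it is a
conditional distribution. This is the main saving. The general theorems of
\citet{KS} and \citet{Kleijn} leave part of this work to the user: the first
takes contraction in the direct problem as a hypothesis, and the second
requires tests and a verification of remote contiguity.

There are two smaller savings. The statistic $\bar Y$ is the one used by
\citet{GVY}, but we measure it in $G$, where its noise is standard normal,
and invert $A$ only after the noise has been eliminated. Borell's inequality
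and the weak and strong moments of $A^{-1}\bar Y$ then disappear, and one
inequality replaces three estimates on the Galerkin operators. Also, mixtures
need neither a posterior on the hyperparameter nor a second analysis of
power.

The rates for series priors, Gaussian priors and Gaussian mixtures in
\citet{GVY} are obtained by checking the hypotheses of
Theorems~\ref{thm:main} and~\ref{thm:mixture}. Those computations concern
the priors and are unchanged.

\subsubsection*{Role of the Operator}
The smoothing property enters only through Lemma~\ref{lem:galerkin}, which
uses the lower bound in \eqref{eq:smooth} on $V_j$ and the upper bound on
its orthogonal complement. Both theorems therefore hold under this weaker
pair of conditions, as \citet{GVY} observe for their proof. The
probabilistic part does not use the scale at all. With $N=\emptyset$ it
shows that \eqref{eq:mass} alone implies
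\[
\E_{f_0}\Pi_n\bigl(f:\|Q(Af-Af_0)\|>2K\e_n\mid Y\bigr)\le2e^{-n\e_n^2}
\]
for every orthogonal projection $Q$ in $G$ of rank at most $cn\e_n^2$.

\section{Proofs}\label{sec:proofs}

The Cameron--Martin formula \citep[Section~2.4]{Bogachev} states that the
laws $P_f$ are mutually equivalent and that, under $P_f$ and with
$h=Af_0-Af$,
\[
\frac{dP_{f_0}}{dP_f}(Y)=\exp\bigl(\sqrt n\,\xi(h)-\tfrac12n\|h\|^2\bigr).
\]
Because $\xi(h)$ is $N(0,\|h\|^2)$, this ratio has second moment
$e^{n\|h\|^2}$ under $P_f$. By the equivalence, the choice of version of the
posterior is immaterial.

\begin{lemma}\label{lem:transfer}
Let $D\subset H\times\RR^G$ be measurable, with sections
$D(y)=\{f:(f,y)\in D\}$. For every prior $\Pi$ and every $f_0\in H$,
\[
\bigl[\E_{f_0}\Pi_n(D(Y)\mid Y)\bigr]^2\int e^{-n\|Af-Af_0\|^2}\,d\Pi(f)
\le\int P_f\bigl(f\in D(Y)\bigr)\,d\Pi(f).
\]
\end{lemma}

\begin{proof}
Put $T=\Pi_n(D(Y)\mid Y)$, a statistic with values in $[0,1]$. For every
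$f$, the Cauchy--Schwarz inequality and $T^2\le T$ give
\[
(\E_{f_0}T)^2=\Bigl(\E_f\Bigl[T\,\frac{dP_{f_0}}{dP_f}\Bigr]\Bigr)^2
\le e^{n\|Af-Af_0\|^2}\,\E_fT.
\]
Divide by the exponential and integrate with respect to $\Pi$. When
$f\sim\Pi$ and $Y\mid f\sim P_f$, the variable $T$ is the conditional
probability of the event $\{(f,Y)\in D\}$ given $Y$. Its mean
$\int\E_fT\,d\Pi(f)$ is thus the probability of that event, which is
$\int P_f(f\in D(Y))\,d\Pi(f)$.
\end{proof}

\appendix

\section{Galerkin Projection}\label{sec:galerkin}

\begin{lemma}\label{lem:galerkin}
Let Assumptions~\ref{ass:approx} and~\ref{ass:smooth} hold, and let
$0<\beta<S$. There is a constant $C_0$ such that, for all $j\in\NN$,
$f\in H_0$ and $f_0\in H_\beta$,
\[
\|f^{(j)}-f_0\|_0\le
C_0\Bigl(\frac{\|Q_jA(f-f_0)\|}{\delta(j,\gamma)}
+\delta(j,\beta)\,\|f_0\|_\beta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\pi_j$ be the orthogonal projection of $H_0$ onto $V_j$. Write
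$f^{(j)}-f_0=v-r$, where $v=f^{(j)}-\pi_jf_0\in V_j$ and
$r=f_0-\pi_jf_0\perp V_j$. By \eqref{eq:dual}--\eqref{eq:smooth},
\begin{gather*}
\|v\|_0^2\le\|v\|_{-\gamma}\|v\|_\gamma
\lesssim\|Av\|\,\|v\|_0/\delta(j,\gamma),\\
\|Ar\|\lesssim\|r\|_{-\gamma}
=\sup_{\|g\|_\gamma\le1}\langle r,g-\pi_jg\rangle_0
\lesssim\delta(j,\gamma)\,\|r\|_0.
\end{gather*}
Since $Av=Q_jA(f-\pi_jf_0)=Q_jA(f-f_0)+Q_jAr$, these combine to
\[
\|v\|_0\lesssim\frac{\|Av\|}{\delta(j,\gamma)}
\lesssim\frac{\|Q_jA(f-f_0)\|}{\delta(j,\gamma)}+\|r\|_0.
\]
Finally, $\|r\|_0\lesssim\delta(j,\beta)\|f_0\|_\beta$ by
\eqref{eq:jackson}.
\end{proof}

\end{document}
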